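\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Push}{\operatorname{Push}}

\begin{document}

\title{The extendable diffeomorphisms of an unknotted immersed two-sphere in the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joseph, Klug, Ruppik and Schwartz left open whether every 2-knot has an arc-standard regular homotopy to the unknot. We show that every regular homotopy to the unknot can be made doubly arc-standard without changing its length. This follows from an analogue of Hirose's theorem: for an unknotted immersed 2-sphere with double points of both signs, the Rokhlin form is the only obstruction to extending a mapping class over $S^4$. When there are at least two double points and all have the same sign, it is not.
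\end{abstract}

\section{Introduction}

A generic immersion
\[
 f\colon \Sigma\to S^4
\]
of a closed oriented surface is a smooth immersion whose only singularities are transverse double points. An orientation-preserving diffeomorphism $\varphi$ of $\Sigma$ is \emph{extendable} over $f$ if some ambient isotopy of $S^4$ ends at a diffeomorphism $\Phi$ with $\Phi\circ f=f\circ\varphi$. Montesinos \cite{Mo} determined the extendable diffeomorphisms of the unknotted embedded torus. Hirose \cite{Hi} proved that for an unknotted embedded surface of any genus they are exactly those which preserve Rokhlin's quadratic form.

For an embedded 2-sphere there is nothing to decide. Once double points are present, however, $\varphi$ must permute their preimages, and the question becomes one about spherical braids. It arises naturally for the \emph{unknotted} immersions, studied by Kamada \cite{Ka}, which are obtained from the standard sphere by inserting local cusps.

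Indeed, a regular homotopy of length $n$ from a 2-knot $K$ to the unknot may be arranged to consist of $n$ finger moves followed by $n$ Whitney moves. Its middle level is an unknotted immersion carrying two systems of Whitney disks: \emph{knotted} disks $V_1,\dots,V_n$ which lead to $K$, and \emph{standard} disks $W_1,\dots,W_n$ which lead to the unknot. Joseph, Klug, Ruppik and Schwartz \cite{JKRS} call the homotopy \emph{arc-standard} if $V_i$ and $W_i$ share a Whitney arc for each $i$, and \emph{doubly arc-standard} if $\partial V_i=\partial W_i$ for each $i$. They left the following questions open \cite[Remark 3.3]{JKRS}.
\begin{enumerate}
 \item Does every 2-knot have an arc-standard regular homotopy to the unknot?
 \item Does it have one of minimal length?
\end{enumerate}

Extendable diffeomorphisms move the standard disks, and several kinds are known. Lightfoot \cite{Li} showed that the cusps of an unknotted immersion can be permuted and reversed. The half twist about an accessory arc was used in \cite{JKRS}, following Schneiderman and Teichner \cite{ST}. Dukes \cite{Du} added the square of a Dehn twist about a Whitney arc. He thereby repaired the treatment of length one in \cite{JKRS}, and showed that a homotopy of length one can be made doubly arc-standard. His method is special to a sphere with four marked points; see \cite[Remark 7.2]{Du}.

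We find all extendable diffeomorphisms, for any number of double points of both signs. Let $\Mod(f)$ be the group of mapping classes of $S^2$, marked at the double point preimages, which preserve the orientation, the grouping of the preimages into pairs, and the signs. Let $E(f)\subset\Mod(f)$ be the subgroup of extendable classes. Resolving the double points gives an embedded surface, whose Rokhlin form we denote by $q_f$. These definitions are made precise in Section \ref{sec:prelims}.

\begin{theorem}\label{thm:main}
Let $f\colon S^2\to S^4$ be an unknotted immersion with $d$ double points, among which both signs occur. A class in $\Mod(f)$ is extendable if and only if it preserves $q_f$. The subgroup $E(f)$ has index $2^{d-1}$.
\end{theorem}

Both questions above therefore have positive answers, in the following strong form.

\begin{corollary}\label{cor:arcs}
Any regular homotopy from a 2-knot to the unknot can be made doubly arc-standard by changing only its standard Whitney disks. In particular, every 2-knot has a doubly arc-standard regular homotopy of minimal length.
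\end{corollary}

By \cite[Proposition 3.4]{JKRS}, a 2-knot with an arc-standard homotopy of length $n$ is unknotted by $n$ stabilizations. So the corollary also bounds the stabilization number by the Casson--Whitney number.

The hypothesis on signs in Theorem \ref{thm:main} is needed.

\begin{theorem}\label{thm:definite}
If $f\colon S^2\to S^4$ is an unknotted immersion with at least two double points, all of the same sign, then $E(f)$ has infinite index in the stabilizer of $q_f$.
\end{theorem}

We do not determine $E(f)$ in this case.

Section \ref{sec:prelims} describes unknotted immersions and their Rokhlin forms. Section \ref{sec:proof}, which begins with an outline, proves Theorem \ref{thm:main}. Corollary \ref{cor:arcs} and Theorem \ref{thm:definite} are proved in Section \ref{sec:consequences}, and the proof of one isotopy lemma is postponed to the appendix.

\section{Preliminaries}\label{sec:prelims}

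All maps are smooth, and diffeomorphisms preserve orientation. For a generic immersion $f\colon S^2\to S^4$, let $P=P(f)$ be the set of double point preimages. Write $\PMod(P)\subset\Mod(f)$ for the group of classes fixing each point of $P$. We write $N(A)$ for a regular neighborhood of $A\subset S^2$ and $T_c$ for the Dehn twist about a curve $c$. Loops are composed from left to right.

A diffeomorphism isotopic to the identity rel $P$ is extendable; compare \cite[Lemma 6.1]{Du}. To see this, push forward by $f$ the vector field generating the isotopy. At a double point the fields on the two sheets both vanish, so their direct sum extends both, and a partition of unity gives an extension to $S^4$. Thus extendability depends only on the mapping class.

\subsection{Unknotted immersions}\label{sec:unknotted}

Whitney's immersion \cite{Wh}
\[
 (s,r)\longmapsto \Bigl(s-\frac{2s}{U},\ r,\ \frac1U,\ \frac{sr}{U}\Bigr),\qquad U=(1+s^2)(1+r^2),
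\]
has one double point, with preimages $(\pm1,0)$. After a radial cutoff and a rescaling it gives a \emph{cusp} $\kappa=(\kappa_1,\kappa_2)\colon D^2\to D^2\times D^2$, equal to $w\mapsto(w,0)$ near $\partial D^2$, with
\begin{equation}\label{eq:symmetry}
 \kappa(-w)=(-\kappa_1(w),\kappa_2(w)).
\end{equation}
Reflecting the last coordinate gives a cusp of the opposite sign with the same symmetry.

Let $f_0$ be a generic immersion, and let $\iota_j\colon D^2\to S^2\setminus P(f_0)$ be orientation-preserving embeddings with disjoint images $Z_j$. Choose disjoint, oriented tubular neighborhoods $b_j\colon D^2\times D^2\to S^4$ with $b_j(w,0)=f_0\iota_j(w)$, meeting $f_0(S^2)$ only in $f_0(Z_j)$. To \emph{insert cusps} is to redefine $f_0$ on each $Z_j$ by $f\iota_j=b_j\kappa$, using a cusp of either sign. Since $D^2$ is contractible and $SO(2)$ is connected, any two choices of the $b_j$ differ by an ambient isotopy fixing $f_0(S^2)$ pointwise.

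An immersion is \emph{unknotted} if, up to ambient isotopy and reparametrization, it is obtained by inserting cusps into the standard embedding. Its complement has infinite cyclic fundamental group, generated by a meridian. We denote the double point preimages in $Z_j$ by $x_j,y_j$, and the straight arc joining them in $Z_j$ by $\gamma_j$.

\subsection{The Rokhlin form}\label{sec:rokhlin}

Let $f$ be a generic immersion of $S^2$ with $d\geq1$ double points. Near each double point $p$, choose a chart in which the image is $\{zw=0\}\subset\C^2$ and both sheets have their complex orientations. Replace the image there by a tapered copy of $\{zw=\varepsilon\}$. This gives an embedded oriented surface $F$ of genus $d$. It is well defined up to isotopy, because the space of such charts with ordered sheets is connected and the model is symmetric in $z$ and $w$. Abstractly, $F$ is obtained by removing disks about $P$ and attaching one annulus for each double point. Let $m_p$ be the core of the annulus at $p$.

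For a simple closed curve $\alpha\subset F$, choose a generically immersed orientable surface $D\subset S^4$ with boundary $\alpha$, normal to $F$ along $\alpha$ and transverse to it elsewhere. Let $e(D)$ be the obstruction to extending the normal field of $\alpha$ in $F$ to a nonvanishing normal field of $D$. Then
\[
 q_f(\alpha)=|\operatorname{int}D\cap F|+e(D) \bmod 2
\]
defines a quadratic refinement of the intersection form on $H_1(F;\Z_2)$, with Arf invariant zero \cite{Ro,FK}. The disk $\{w=\bar z,\ |z|^2\le\varepsilon\}$ has interior disjoint from $F$ and $e=\pm1$, so $q_f(m_p)=1$.

Let $\cQ(f)$ be the set of quadratic refinements $q$ with Arf invariant zero and $q(m_p)=1$ for all $p$. A class in $\Mod(f)$ induces a diffeomorphism of $F$, well defined up to isotopy and twists about the $m_p$. These twists fix every $q\in\cQ(f)$, so $\Mod(f)$ acts on $\cQ(f)$.

An \emph{accessory arc} is an embedded arc $\gamma\subset S^2$ joining the two preimages of a double point $p$ and otherwise missing $P$. Closing it up across the annulus gives a curve $\alpha\subset F$, and we put $q(\gamma)=q(\alpha)$. This is well defined because $q(\alpha+m_p)=q(\alpha)$.

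\begin{lemma}\label{lem:q}
\begin{enumerate}
\item[\textup{(i)}] Given disjoint accessory arcs, one for each double point, evaluation on these arcs identifies $\cQ(f)$ with the set of vectors in $\Z_2^d$ of sum zero.
\item[\textup{(ii)}] Let $c\subset S^2\setminus P$ bound a disk containing $r$ points of $P$. If $r$ is odd, $T_c$ acts trivially on $\cQ(f)$. If $r$ is even, $T_c$ changes $q(\gamma)$ by the mod $2$ intersection number of $\gamma$ and $c$.
\item[\textup{(iii)}] If $\Phi f=f\varphi$ for a diffeomorphism $\Phi$ of $S^4$, then $\varphi$ preserves $q_f$.
\item[\textup{(iv)}] A finger move whose feet are disjoint from $\gamma$ does not change $q_f(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed-up arcs and the $m_p$ form a symplectic basis, in which the Arf invariant is the sum of the values on the arcs. This gives (i). For (ii), note that $q(c)\equiv r$ and
\[
 q(T_c\alpha)=q(\alpha)+(\alpha\cdot c)(q(c)+1).
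\]
Part (iii) holds because $\Phi$ carries a resolution to a resolution. For (iv), choose the surface $D$ disjoint from the guiding arc of the finger move, and perform the move close to that arc.
\end{proof}

\subsection{Pushing a point}

We use the following facts from \cite[Section 4.2]{FM}. For $x\in P$, dragging $x$ around a loop defines an anti-homomorphism
\[
 \Push\colon\pi_1\bigl(S^2\setminus(P\setminus\{x\}),x\bigr)\to\PMod(P),
\]
whose image is the kernel of the map that forgets $x$. The class $\Push(g)$ has a representative supported near any loop representing $g$. If $\varphi$ fixes $x$, then $\varphi\Push(g)\varphi^{-1}=\Push(\varphi_*g)$. If $g$ is simple, with left and right pushoffs $c_1$ and $c_2$, then $\Push(g)=(T_{c_1}T_{c_2}^{-1})^{\pm1}$, the sign being fixed by convention.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:q}(iii), the task is to show that every class preserving $q_f$ extends. In Section \ref{sec:moves} we obtain extendable classes from two descriptions of $f$. A cusp is local and can be carried anywhere on the sphere. Two cusps of opposite sign form a finger, whose feet can be moved at the cost of a twist.

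In Section \ref{sec:pushes} we combine these motions to find the loops around which a single preimage can be pushed. Locality of the cusps reduces this to a calculation involving at most three other cusps. In Section \ref{sec:induction} we forget a cusp and finish by induction.

\subsection{Moving cusps and fingers}\label{sec:moves}

The first lemma is a version of \cite[Lemma 3.1]{Li} in which the parametrization is recorded and the underlying sphere may be immersed.

\begin{lemma}\label{lem:cusp}
Let $f$ be obtained from $f_0$ by inserting cusps along embeddings $\iota_j$. Suppose that $\varphi$ is extendable over $f_0$ and that
\[
 \varphi\iota_j(w)=\iota_{\rho(j)}(\mu_jw),
\]
where $\mu_j=\pm1$ and $\rho$ is a permutation preserving the signs of the cusps. Then $\varphi$ is extendable over $f$.
\end{lemma}

\begin{proof}
Let $\Phi$ extend $\varphi$ over $f_0$. The maps $(w,v)\mapsto\Phi b_j(\mu_jw,v)$ are another choice of the neighborhoods $b_{\rho(j)}$. After an ambient isotopy fixing $f_0(S^2)$ pointwise, we therefore have $\Phi b_j(w,v)=b_{\rho(j)}(\mu_jw,v)$. By \eqref{eq:symmetry}, $\Phi f=f\varphi$.
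\end{proof}

For unknotted $f$, it follows that the half twist $\tau_j$ about $\gamma_j$ is extendable. It also follows that every element of $\Mod(f)$ is the product of an element of $E(f)$ and an element of $\PMod(P)$.

The \emph{feet} of a finger move are the two disks of $S^2$ which take part in it. Each contains one of the two resulting Whitney arcs. For a foot $Z$, let $T_Z$ be the twist about a curve just outside $\partial Z$.

\begin{lemma}\label{lem:finger}
Let $f$ be obtained from $f_0$ by a finger move with feet $Z$ and $Z'$, and suppose that $\pi_1(S^4\setminus f_0(S^2))$ is generated by a meridian. Then $T_Z^2\in E(f)$. If $\varphi$ is the identity on $Z\cup Z'$ and is isotopic to the identity rel $P(f_0)$, then $\varphi$ or $\varphi T_Z$ belongs to $E(f)$.
\end{lemma}

The proof is given in Appendix \ref{app}. The first assertion recovers the squared twist of \cite{Du}.

Now let $f$ be unknotted. Call an embedded arc $\delta\subset S^2$ \emph{short} if it joins preimages of two double points of opposite sign and its interior misses every $\gamma_j$.

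\begin{lemma}\label{lem:twists}
Let $\delta$ be a short arc joining the $j$th and $l$th cusps, and put $c=\partial N(\delta)$.
\begin{enumerate}
\item[\textup{(i)}] $T_c^2\in E(f)$.
\item[\textup{(ii)}] Let $i\ne j,l$, and let $\epsilon$ be an embedded arc from $x_i$ to an interior point of $\delta$, otherwise disjoint from $\delta\cup\gamma_i\cup P$. Put $c(\epsilon)=\partial N(\delta\cup\epsilon)$. Then $T_{c(\epsilon)}\in E(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inserting two adjacent cusps of opposite sign is the same as performing a trivial finger move; see \cite[Section 1.6]{FQ} and the model in \cite[Section 3.1.1]{Li}. In that model the two Whitney arcs and the two accessory arcs are the sides of a rectangle. Identify the disk $N(\gamma_j\cup\delta\cup\gamma_l)$ with the model so that $\delta$ is a Whitney arc. This is possible by Lemma \ref{lem:cusp}.

Thus $f$ is obtained by a finger move from the unknotted immersion $f_0$ in which these two cusps are omitted. One foot is $Z=N(\delta)$, and the other foot $Z'$ lies in $N(\gamma_j\cup\delta\cup\gamma_l)$. Part (i) now follows from Lemma \ref{lem:finger}.

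For (ii), first choose an arc $\epsilon_0$ as in the statement which also misses $Z'$. The curve $c(\epsilon_0)$ bounds a disk containing only one point of $P(f_0)$, so Lemma \ref{lem:finger} applies to $T_{c(\epsilon_0)}$. This twist preserves $q_f$, while $T_c$ does not, by Lemma \ref{lem:q}(ii). Hence $T_{c(\epsilon_0)}T_c$ is not extendable, and so $T_{c(\epsilon_0)}$ is.

For general $\epsilon$, both $\gamma_i\cup\epsilon_0$ and $\gamma_i\cup\epsilon$ are embedded arcs issuing from $Z$. Contract the first toward $Z$, slide it along $\partial Z$, and expand it to the second. This is an isotopy rel $P\setminus\{x_i,y_i\}$, and we may arrange that its final map is the identity on $Z_i$. That map is extendable by Lemma \ref{lem:cusp}, applied to the $i$th cusp alone. It carries $c(\epsilon_0)$ to $c(\epsilon)$ up to isotopy, so $T_{c(\epsilon)}\in E(f)$.
\end{proof}

The twist in (ii) plays the role of the twist about the core of a Hopf band in the embedded theory.

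\subsection{Extendable point pushes}\label{sec:pushes}

Reflecting $S^4$ interchanges the signs and changes neither $E(f)$ nor $q_f$. We may therefore assume that $f$ has at least as many positive as negative cusps. Number the cusps $0,1,\dots,k$, where $k=d-1$, with the positive ones first. Then cusp $0$ is positive, cusp $k$ is negative, and cusp $1$ is positive if $k\ge2$.

Identify $S^2$ with $\C\cup\{\infty\}$ so that $x_0=0$, $y_0=\infty$, and $\gamma_0$ is the negative imaginary axis. Arrange that $x_1,y_1,\dots,x_k,y_k$ lie in this order from left to right on the line $\operatorname{Im}z=1$, and that $\gamma_1,\dots,\gamma_k$ are horizontal.

The \emph{lasso} about one of these points runs along the straight segment from $x_0$, circles the point clockwise, and returns. Let $\xi_j$ and $\eta_j$ be the lassos about $x_j$ and $y_j$. They freely generate
\[
 \Gamma=\pi_1\bigl(S^2\setminus(P\setminus\{x_0\}),x_0\bigr).
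\]
For $J\subset\{1,\dots,k\}$, put $\Gamma_J=\langle\xi_j,\eta_j:j\in J\rangle$. The \emph{parity} of an element of $\Gamma_J$ is its image under the homomorphism to $\Z_2^J$ that sends $\xi_j$ and $\eta_j$ to the $j$th basis vector. Let $\Gamma_J^0$ be the kernel of this homomorphism, and write $\Gamma^0=\Gamma^0_{\{1,\dots,k\}}$. Finally, let
\[
 H=\{g\in\Gamma:\Push(g)\in E(f)\}.
\]

\begin{proposition}\label{prop:push}
$\Gamma^0\subset H$.
\end{proposition}

We do not yet know that $H$ is normal, so we work with right cosets. The next lemma is a substitute for normality.

\begin{lemma}\label{lem:conj}
Let $w\in\Gamma_I$, and let $g$ be a word in generators whose indices lie outside the interval $[\min I,\max I]$. Then $w\in H$ if and only if $gwg^{-1}\in H$.
\end{lemma}

\begin{proof}
Join the disks $Z_j$, $j\in I$, by thin bands which descend along their lassos and meet just above $x_0$. This gives a disk $Z$ which contains no other points of $P$ and is missed by a loop representing $g$. Enlarge it to a disk $Z^+$ which contains $x_0$, no further points of $P$, and a loop representing $w$. Put $P'=P\setminus Z$.

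Represent $\Push(g)^{-1}$ by a diffeomorphism $\psi$ which is the identity on $Z$. Since $Z^+\cap P'=\{x_0\}$, the map $\psi$ is isotopic rel $P'$ to a diffeomorphism $\theta$ which is the identity on $Z^+$. Then $e=\psi\theta^{-1}$ is the identity on $Z$ and is isotopic to the identity rel $P'$. By Lemma \ref{lem:cusp}, applied to the cusps indexed by $I$, we have $e\in E(f)$. As $\theta$ commutes with $\Push(w)$,
\[
 \Push(gwg^{-1})=\psi\Push(w)\psi^{-1}=e\Push(w)e^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that $\max I<\min I'$ and that $H$ contains $\Gamma_I^0$ and $\Gamma_{I'}^0$. For $a\in\Gamma_I$ and $b\in\Gamma_{I'}$, the cosets $Hab$ and $Hba$ depend only on the parities of $a$ and $b$. If they are always equal, then $\Gamma^0_{I\cup I'}\subset H$.
\end{lemma}

\begin{proof}
If $a_0\in\Gamma_I^0$ and $b_0\in\Gamma_{I'}^0$, then
\[
 Ha_0ab_0b=H(ab_0a^{-1})ab=Hab
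\]
by Lemma \ref{lem:conj}. The argument for $Hba$ is the same. The commutators $aba^{-1}b^{-1}$ generate the kernel of $\Gamma_I*\Gamma_{I'}\to\Gamma_I\times\Gamma_{I'}$. Together with $\Gamma_I^0$ and $\Gamma_{I'}^0$, they therefore generate $\Gamma^0_{I\cup I'}$.
\end{proof}

The relations which mix different cusps come from fingers.

\begin{lemma}\label{lem:relations}
Let $1\le j<l$, with cusp $j$ positive and cusp $l$ negative, and put $w=\eta_j\xi_l$. Then $w^2\in H$. Moreover,
\[
 H\zeta w=Hw\zeta
\]
if $\zeta$ is the lasso about a point to the left of $y_j$, or the inverse of the lasso about a point to the right of $x_l$.
\end{lemma}

\begin{proof}
Let $\delta$ be the short arc that descends from $y_j$ along its lasso, crosses over just above $x_0$, and ascends to $x_l$. Let $\epsilon$ be a small segment from $x_0$ to $\delta$. The loop $w$ is simple, with pushoffs $c=\partial N(\delta)$ and $c(\epsilon)$. So
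\[
 \Push(w)=(T_{c(\epsilon)}T_c^{-1})^{\pm1}.
\]
The two twists commute, and Lemma \ref{lem:twists} gives $w^2\in H$.

The loop $\zeta$ goes out on the side of its segment facing away from $\delta$ and returns on the side facing $\delta$. Hence the path $\zeta\epsilon$ is homotopic to an embedded arc $\epsilon'$ satisfying the hypotheses of Lemma \ref{lem:twists}(ii). The simple loop which follows $\epsilon'$, circles $\delta$ clockwise and returns represents $\zeta w\zeta^{-1}$. Therefore
\[
 \Push(\zeta w\zeta^{-1})=(T_{c(\epsilon')}T_c^{-1})^{\pm1},
\]
with the same sign as before. Since $T_c$ commutes with $T_{c(\epsilon)}$ and $T_{c(\epsilon')}$, it cancels in $\Push(\zeta w\zeta^{-1}w^{-1})$. This class is therefore extendable by Lemma \ref{lem:twists}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:push}]
We show that $\Gamma_J^0\subset H$ for every $J$.

\smallskip\noindent\emph{Step 1: one negative cusp.}
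For any $j\ge1$, the group $\Gamma^0_{\{j\}}$ is generated by $\xi_j^2$, $\eta_j^2$ and $\xi_j\eta_j$. The class $\Push(\xi_j\eta_j)$ has a representative which is the identity on $Z_j$, and it becomes trivial when $x_j$ and $y_j$ are forgotten. Hence $\xi_j\eta_j\in H$ by Lemma \ref{lem:cusp}. One of the extendable classes $\tau_j^{\pm1}$ carries $\xi_j$ to $\eta_j$. So $\Gamma^0_{\{j\}}\subset H$ as soon as $H$ contains one of $\xi_j^2$ and $\eta_j^2$.

If cusp $l$ is negative, the segment from $x_0$ to $x_l$ is short, and $\Push(\xi_l)^{\pm1}$ is the twist about the boundary of its neighborhood. Lemma \ref{lem:twists}(i) gives $\xi_l^2\in H$, and so $\Gamma^0_{\{l\}}\subset H$.

\smallskip\noindent\emph{Step 2: two cusps of opposite sign.}
Let cusp $j\geq 1$ be positive and cusp $l$ negative. Lemma \ref{lem:relations} with $\zeta=\eta_l^{-1}$ gives
\[
 H\eta_l^{-1}\eta_j\xi_l=H\eta_j\xi_l\eta_l^{-1}.
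\]
By Step 1 and Lemma \ref{lem:conj}, $H$ contains both $\Gamma^0_{\{l\}}$ and $\eta_j\Gamma^0_{\{l\}}\eta_j^{-1}$. So the left side is $H\xi_l\eta_j\xi_l$ and the right side is $H\eta_j$. It follows that
\begin{equation}\label{eq:commute}
 H\xi_l\eta_j=H\eta_j\xi_l^{-1}=H\eta_j\xi_l.
\end{equation}
Since $(\eta_j\xi_l)^2\in H$, we obtain
\[
 H=H\eta_j\xi_l\eta_j\xi_l=H\xi_l\eta_j^2\xi_l.
\]
As $\xi_l^2\in H$, this says that $\xi_l\eta_j^2\xi_l^{-1}\in H$, and then $\eta_j^2\in H$ by Lemma \ref{lem:conj}. Step 1 gives $\Gamma^0_{\{j\}}\subset H$. Now \eqref{eq:commute} and Lemma \ref{lem:glue} give $\Gamma^0_{\{j,l\}}\subset H$.

\smallskip\noindent\emph{Step 3: two cusps of the same sign.}
Let $1\le i<j$ index positive cusps, and let cusp $l$ be negative. Then
\[
 H\xi_l\eta_i\eta_j=H\eta_i\xi_l\eta_j=H\eta_i\eta_j\xi_l=H\eta_j\xi_l\eta_i=H\xi_l\eta_j\eta_i.
\]
The first and last equalities are Step 2. The second is Step 2 together with Lemma \ref{lem:conj} for $I=\{j,l\}$. The third is Lemma \ref{lem:relations} with $\zeta=\eta_i$. By Lemma \ref{lem:conj} for $I=\{i,j\}$ we may delete the initial $\xi_l$, so $H\eta_i\eta_j=H\eta_j\eta_i$. Lemma \ref{lem:glue} gives $\Gamma^0_{\{i,j\}}\subset H$.

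Next let $l<m$ index negative cusps. Then $k\geq2$, so cusp $1$ is positive. Step 2 and Lemma \ref{lem:relations} give
\[
 H\eta_1\xi_m^{-1}\xi_l=H\xi_m^{-1}\eta_1\xi_l=H\eta_1\xi_l\xi_m^{-1}.
\]
Deleting the initial $\eta_1$ in the same way, we conclude that $\Gamma^0_{\{l,m\}}\subset H$.

\smallskip\noindent\emph{Step 4: the general case.}
Let $|J|\ge3$, and assume the result for smaller sets. Let $i<i'$ be the two smallest elements of $J$. We apply Lemma \ref{lem:glue} to $\{i\}$ and $J\setminus\{i\}$.

Let $a\in\Gamma_{\{i\}}$. Every parity in $\Gamma_{J\setminus\{i\}}$ is realized by a product $bb'$ with $b\in\Gamma_{J\setminus\{i,i'\}}$ and $b'\in\Gamma_{\{i'\}}$. We have
\[
 Hbb'a=Hbab'=Habb'.
\]
The first equality follows from $\Gamma^0_{\{i,i'\}}\subset H$ and Lemma \ref{lem:conj}, and the second from $\Gamma^0_{J\setminus\{i'\}}\subset H$. Hence $\Gamma_J^0\subset H$.
\end{proof}

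\subsection{Forgetting a cusp}\label{sec:induction}

Use the arcs $\gamma_0,\dots,\gamma_k$ to identify $\cQ(f)$ with the vectors of sum zero in $\Z_2^d$, and let $e_0,\dots,e_k$ be the standard basis. By Lemma \ref{lem:q}(ii), both $\Push(\xi_j)$ and $\Push(\eta_j)$ act by adding $e_0+e_j$. Hence $\Push(\Gamma)$ acts transitively on $\cQ(f)$, and the stabilizer of $q_f$ has index $2^{d-1}$. Moreover,
\begin{equation}\label{eq:parity}
 \Push(g)\text{ preserves }q_f\quad\Longleftrightarrow\quad g\in\Gamma^0.
\end{equation}

We now prove by induction on $d$ that the stabilizer of $q_f$ lies in $E(f)$. Let $f'$ be obtained from $f$ by omitting cusp $0$. Put $P'=P(f')$, and let $\pi\colon\PMod(P)\to\PMod(P')$ be the forgetful map.

\begin{lemma}\label{lem:onto}
$\pi$ maps $E(f)\cap\PMod(P)$ onto $\PMod(P')$.
\end{lemma}

\begin{proof}
If $d=2$, then $P'$ has two points and $\PMod(P')$ is trivial. Otherwise $f'$ has cusps of both signs. By induction, each element of $\PMod(P')$ preserving $q_{f'}$ is extendable over $f'$. It has a representative which is the identity on $Z_0$, and this representative is extendable over $f$ by Lemma \ref{lem:cusp}. So the image contains the stabilizer of $q_{f'}$ in $\PMod(P')$.

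For cusps $j,l\ge1$ of opposite sign, the image also contains $\pi(T_{c(\epsilon)})=T_c$, in the notation of the proof of Lemma \ref{lem:relations}. This twist acts on $\cQ(f')$ by adding $e_j+e_l$. Such vectors span all vectors of sum zero, so the image acts transitively on $\cQ(f')$. A subgroup which is transitive and contains a point stabilizer is the whole group.
\end{proof}

Let $\varphi\in\Mod(f)$ preserve $q_f$. Multiplying by extendable classes, which also preserve $q_f$, we may assume that $\varphi\in\PMod(P)$. By Lemma \ref{lem:onto} we may assume further that $\pi(\varphi)=1$.

Since $Z_0$ contains only one point of $P\setminus\{x_0\}$, the map $\varphi$ is isotopic rel $P\setminus\{x_0\}$ to a diffeomorphism $\theta$ which is the identity on $Z_0$. This $\theta$ is isotopic to the identity rel $P'$, so it is extendable by Lemma \ref{lem:cusp}. The class $\varphi\theta^{-1}$ becomes trivial when $x_0$ is forgotten, so it equals $\Push(g)$ for some $g\in\Gamma$. It preserves $q_f$, whence $g\in\Gamma^0$ by \eqref{eq:parity}. By Proposition \ref{prop:push} it is extendable, and so is $\varphi$. This proves Theorem \ref{thm:main}.\qed

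\section{Proofs of Corollary \ref{cor:arcs} and Theorem \ref{thm:definite}}\label{sec:consequences}

\subsection{Whitney arcs}

By a \emph{Whitney system} for $f$ we mean a collection of disjoint, embedded, framed Whitney disks which pair all the double points and have interiors disjoint from $f(S^2)$.

\begin{lemma}\label{lem:rectangles}
Let $a_i,b_i\subset S^2$, $1\le i\le n$, be the pairs of Whitney arcs of a Whitney system. There are disjoint rectangles $R_i\subset S^2$ such that two opposite sides of $R_i$ are $a_i$ and $b_i$, and the other two are accessory arcs $\gamma_i^+$ and $\gamma_i^-$, for the positive and the negative double point, with $q_f(\gamma_i^\pm)=0$.
\end{lemma}

\begin{proof}
Join $a_i$ to $b_i$ by disjoint bands. Choose the sides on which each band is attached so that its free edges are accessory arcs. This gives the rectangles, apart from the condition on $q_f$.

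Let $f_i$ be obtained by performing all the Whitney moves except the $i$th. We recover $f$ from $f_i$ by finger moves whose feet miss $R_i$. By Lemma \ref{lem:q}(iv) and (i),
\[
 q_f(\gamma_i^+)+q_f(\gamma_i^-)=q_{f_i}(\gamma_i^+)+q_{f_i}(\gamma_i^-)=0.
\]
If both values are $1$, replace $R_i$ by its image under the twist about $\partial N(a_i)$. This fixes the Whitney arcs and, by Lemma \ref{lem:q}(ii), changes both values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arcs}]
Let $f$ be the middle level of a regular homotopy of length $n\geq1$, with knotted disks $V_i$ and standard disks $W_i$. It is obtained from the unknot by $n$ finger moves. These are isotopic to trivial finger moves \cite[Section 2]{JKRS}, so $f$ is unknotted, with $n$ cusps of each sign.

Apply Lemma \ref{lem:rectangles} to both Whitney systems. Choose a diffeomorphism $\varphi$ of $S^2$ carrying the $i$th rectangle of $\{W_i\}$ to the $i$th rectangle of $\{V_i\}$, matching corners and matching the sides $\gamma_i^+$. Then $\varphi\in\Mod(f)$, and $\varphi$ preserves $q_f$ by Lemma \ref{lem:q}(i).

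Theorem \ref{thm:main} gives a diffeomorphism $\Phi$, isotopic to the identity, with $\Phi f=f\varphi$. The disks $\Phi(W_i)$ form a Whitney system for $f$, and $\partial\Phi(W_i)=\partial V_i$. Their Whitney moves produce the image of the unknot under $\Phi$, which is again unknotted.
\end{proof}

\subsection{Double points of one sign}

The obstruction comes from the equivariant intersection form of the exterior. This form is central to the topological classification of such surfaces in \cite{CP,CM}.

\begin{proof}[Proof of Theorem \ref{thm:definite}]
Number the cusps $1,\dots,d$. Let $c$ bound a neighborhood of an arc from $x_1$ to $x_2$ whose interior misses all the $\gamma_j$. By Lemma \ref{lem:q}(ii), $T_c^2$ preserves $q_f$. It suffices to show that $T_c^r$ is not extendable for any $r\ne0$.

Let $X$ be the exterior of $f(S^2)$ and let $Y=\partial X$. We use coefficients in $\Lambda=\Z[t^{\pm1}]$, twisted by linking number with $f(S^2)$. Let $S$ be the complement of small open disks about $P$. Then $Y$ is obtained from $S\times S^1$ by gluing the boundary tori in pairs, to form tori $\mathcal T_1,\dots,\mathcal T_d$. Choose the product structure so that all loops in $S\times\{1\}$ have linking number zero.

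The boundary circles of $S\times\{1\}$ at $x_j$ and $y_j$ represent opposite generators of $H_1(\mathcal T_j;\Lambda)\cong\Z$. Indeed, each is a difference of the meridians of the two sheets, taken in opposite orders. Also $H_1(S\times S^1;\Lambda)=H_1(S;\Z)$, with $t$ acting trivially. The Mayer--Vietoris sequence thus gives an exact sequence
\[
 0\to\bigoplus_{j=1}^d\Z\,m_j\to H_1(Y;\Lambda)\xrightarrow{\ \partial\ }\bigoplus_{j=1}^dH_0(\mathcal T_j;\Lambda)\cong\Z^d,
\]
where $m_j$ is the class of the circle at $x_j$. Let $\alpha_j$ be the class of a loop of linking number zero which runs over $\gamma_j$ and crosses $\mathcal T_j$ once. Then $\partial\alpha_j\ne0$.

Let $X_1$ be the exterior of the sphere with one cusp. It has $\pi_1(X_1)=\Z$ and $\chi(X_1)=1$, so $H_2(X_1;\Lambda)$ is free of rank one \cite[Section 3]{CP}. As all the cusps have the same sign, $X$ is a union of $d$ copies of $X_1$ with the same orientation, glued along copies of $S^1\times D^2$ with meridional core. Hence $H_2(X;\Lambda)=\Lambda^d$, and the intersection matrix is a scalar matrix $\lambda I$.

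By duality this matrix presents $H_1(Y;\Lambda)$. So $\lambda\ne0$ and
\[
 H_1(Y;\Lambda)=M_1\oplus\dots\oplus M_d,\qquad M_j\cong\Lambda/(\lambda).
\]
Loops representing $\alpha_j$ and $m_j$ are nullhomotopic in the $j$th copy of $X_1$, so $\alpha_j,m_j\in M_j$.

An isometry $A$ of $\lambda I$ satisfies $\overline A^{\,T}A=I$. Comparing constant terms shows that each column of $A$ has exactly one nonzero entry, of the form $\pm t^i$. Thus a diffeomorphism of $X$ preserving linking numbers permutes the summands $M_j$.

Suppose that $\Phi f=fT_c^r$. By uniqueness of regular neighborhoods we may assume that $\Phi$ preserves $X$ and covers $T_c^r$ on $S\times S^1$. Then $\Phi_*\alpha_1$ is represented by a loop over $T_c^r(\gamma_1)$. This arc is $\gamma_1$ with $|r|$ copies of $c$ spliced in, and $c$ is homologous in $S$ to $\pm(m_1+m_2)$. Therefore
\[
 \Phi_*\alpha_1=\alpha_1'\pm r(m_1+m_2),
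\]
where $\alpha_1'\in M_1$ is represented by a loop over $\gamma_1$ crossing $\mathcal T_1$ once. The component of this class in $M_2$ is $\pm rm_2\ne0$. Its component in $M_1$ is also nonzero, since $\partial\alpha_1'\ne0$. This is impossible, as $\Phi_*$ permutes the summands.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{lem:finger}}\label{app}

It is standard that the image of a finger move depends only on the homotopy class of its guiding arc; see \cite[Section 2.2]{JKRS}. We follow the usual argument while keeping track of the parametrization.

Let $B=D^2\times[-1,1]\times[-1,2]$. It contains the disks $D_0=D^2\times0\times0$ and $D_1=D^2\times0\times1$, and the core $C=0\times0\times[0,1]$. Fix identifications of $D_0$ with $Z$ and of $D_1$ with $Z'$. A \emph{box} is an orientation-preserving embedding $h\colon B\to S^4$ which agrees with $f_0$ on these disks and is otherwise disjoint from $f_0(S^2)$.

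A fixed model finger move in $B$ assigns an immersion $f_h$ to each box, and $f=f_h$ for some $h$. Isotopic boxes give ambient isotopic immersions. The box $B$ can be shrunk into any neighborhood of $D_0\cup C\cup D_1$, keeping the disks fixed. By uniqueness of tubular neighborhoods, two boxes are therefore isotopic if they agree near the disks, have the same core, and induce normal framings of the core which are homotopic rel endpoints.

First consider $T_Z$. Rotate a neighborhood of $f_0(Z)$ through $2\pi$ in the $D^2$ coordinate, tapering to the identity outside a slightly larger neighborhood. This ambient isotopy ends at a map $\Psi$ with $\Psi f_0=f_0T_Z$. The map $\Psi$ is the identity near both feet and fixes $h(C)$ pointwise. It changes the framing of $h(C)$ by one full twist, which is the nontrivial element of $\pi_1SO(3)=\Z_2$. Hence $\Psi^2h$ is isotopic to $h$. Since
\[
 \Psi^2f_h=f_{\Psi^2h}\,T_Z^2,
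\]
we conclude that $T_Z^2\in E(f)$.

Now let $\varphi$ be as in the lemma, and let $\Phi$ extend it over $f_0$. Then $\Phi h$ is a box and $\Phi f_h=f_{\Phi h}\,\varphi$. We modify $\Phi$ by three ambient isotopies, each fixing $f_0(S^2)$ pointwise.
\begin{enumerate}
\item The two boxes give oriented trivializations of the normal bundle of $f_0$ over $Z$ and $Z'$. These trivializations are homotopic, so we may arrange that $\Phi h=h$ near $D_0\cup D_1$.
\item The two cores now agree near their ends. They differ by an element of $\pi_1(S^4\setminus f_0(S^2))$, which is a power of a meridian. Rotating the normal disks over $Z$ through full turns, tapering away from $f_0(Z)$, changes this element by any such power and preserves condition (1). So we may arrange that the cores are homotopic rel their ends.
\item Homotopic arcs in a 4-manifold are isotopic, so we may arrange that $\Phi h=h$ on $C$.
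\end{enumerate}
The framings of the core given by $\Phi h$ and $h$ now differ by an element of $\pi_1SO(3)$. If it is trivial, then $\Phi h$ is isotopic to $h$, and $\varphi\in E(f)$. If it is not, then $\Phi\Psi h$ is isotopic to $h$, and $\varphi T_Z\in E(f)$.\qed

\end{document}
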